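# A Torelli theorem for Gorenstein curves and fine compactified Jacobians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a reduced complex Gorenstein curve with ample dualizing sheaf and no separating nodes is determined by its generalized Jacobian and theta divisors, exactly up to twists along disconnecting subschemes of length two. The curve may be reducible or hyperelliptic. For planar singularities we deduce a Torelli theorem for the Esteves compactified Jacobian. For nodal curves we decide when two fine compactified Jacobians are isomorphic, for arbitrary stability parameters, using only the principal polarization of the Jacobian of the normalization. This answers a question of Abreu and Pacini.

## 1. Introduction

By Torelli's theorem, a smooth projective curve is determined by its Jacobian and theta divisor. The version for stable curves is due to Caporaso and Viviani [CV]. Their invariant is the canonical compactified Jacobian of degree $g-1$, with its theta divisor and the action of the generalized Jacobian (see [Ale], [Cap]). It determines a stable curve without separating nodes exactly up to C1-equivalence. Recently Abreu, Pacini and Pagani [APP] obtained a functorial form of this reconstruction by extending Andreotti's argument [And] to nodal curves.

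Much less is known for other singularities. Jambois [Jam] treated irreducible nonhyperelliptic curves with planar singularities, and [RZ] contains infinitesimal results for Gorenstein curves. We know of no global Torelli theorem for reducible curves with singularities worse than nodes.

A reducible curve also has many noncanonical compactified Jacobians [OS], [Est]. Abreu and Pacini [AP] asked whether these lead to a sharper Torelli theorem. They proved that the poset of strata of the Esteves compactified Jacobian recovers the biconnected components of the dual graph, once bridges are contracted. The geometric problem was left open, and they knew no pair of distinct curves without separating nodes sharing this Jacobian and its theta divisor. Both lines of work lead to one question:

$$\textit{which singular curves have the same polarized compactified Jacobian?}\tag{1}$$

We work over $\mathbb C$. Call a connected reduced projective curve *admissible* if it is Gorenstein, has ample dualizing sheaf, and has no separating nodes. The admissible nodal curves are the stable curves without separating nodes. If $X=Y\cup Z$ and the scheme $Y\cap Z$ has length two, we can reglue $Y$ to $Z$ through the natural involution of this scheme. We call the new curve a *twist* of $X$. A twist induces an isomorphism of generalized Jacobians.

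For each stable multidegree of total degree $g-1$, the line bundles with a nonzero section form a divisor. Let $\mathcal T(X)$ be the set of all translates of these divisors to the generalized Jacobian $J(X)$. Our main result is the following.

**Theorem (Theorem 5.1).** *Let $X$ and $X'$ be admissible curves. An isomorphism $J(X)\to J(X')$ carries $\mathcal T(X)$ onto $\mathcal T(X')$ if and only if it is, up to sign, a composition of twists and of an isomorphism of curves.*

If any two complementary subcurves of $X$ meet in length at least three, it follows that $X\cong X'$. This applies to all irreducible Gorenstein curves of genus at least two and to all reduced plane curves of degree at least four. For nodal curves, twists generate C1-equivalence. So we recover the reconstruction of [CV] for curves without separating nodes, and we do not use the boundary of the compactified Jacobian.

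When the singularities are planar, the group need not be given.

**Theorem (Theorem 5.5).** *Let $X$ and $X'$ be admissible curves with planar singularities. If their Esteves compactified Jacobians are isomorphic as varieties polarized by the theta class, then $X'$ is obtained from $X$ by twists.*

For nodal curves we allow every fine compactified Jacobian $\overline J_X(q)$, and we discard the theta divisor too. The closed orbits of $\overline J_X(q)$ are torsors under the Jacobian of the normalization of $X$. Call an isomorphism *polarized* if it respects the principal polarization on these orbits. The condition is empty when all components of $X$ are rational.

**Theorem (Theorem 6.1).** *Let $X$ and $X'$ be stable curves without separating nodes. There is a polarized isomorphism $\overline J_X(q)\cong\overline J_{X'}(q')$ if and only if some sequence of twists takes $X$ to $X'$ and, through a compatible signed bijection of the nodes, takes the chamber of $q$ to a translate of the chamber of $q'$.*

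In Theorem 7.1 we make this explicit for the Esteves compactified Jacobian, which settles the question of [AP]. The resulting Torelli theorem is strictly sharper than that of [CV]: there are arbitrarily large C1-equivalence classes whose members it separates completely (Example 7.4). It is nevertheless not injective. There are two nonisomorphic stable curves of genus five, without separating nodes, with the same Esteves compactified Jacobian and theta divisor (Example 7.5).

The proof of Theorem 5.1 uses the Gauss map, as Andreotti's does, but not its branch locus. The points of the theta divisors lying over a general canonical form $\omega$ correspond to the bases of a matroid on the zeros of $\omega$. We show that the second fundamental forms at these points are the vertices of a copy of the base polytope. The edges of this polytope form a root system of type $A$, from which we read off the Abel curves of the components. No general position theorem is needed, and hyperelliptic or linear components require no separate treatment.

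This argument has several antecedents. For smooth curves, Weissauer [Wei] and Krämer [Kra] proved Torelli's theorem by Tannakian methods, and in [Kra] the fibers of the Gauss map appear as weights. Matroids of canonical divisors are studied in [GHSV]. Our root system step is a linear version of the theorem of [HNT] that the basis graph determines a matroid up to dualizing its connected components.

We close with the limits of our answer to Question (1). Everything is in characteristic zero. Separating nodes are excluded, because the Jacobians do not record their position. For curves that are not nodal, we treat only the fine compactified Jacobians on which the theta locus is a divisor, and we do not claim a converse to Theorem 5.5.

## 2. Preliminaries

### 2.1. Curves

From now on $X$ and $X'$ are admissible curves, and primes denote objects attached to $X'$. We write $g$ for the arithmetic genus of $X$, $\widetilde X$ for its normalization and $X_{\rm sm}$ for its smooth locus. A subcurve $Y$ is *proper* if $Y\neq\emptyset,X$. Its complementary subcurve is $Y^c$, and $\delta_Y$ is the length of $Y\cap Y^c$.

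We have $\delta_Y\ge2$ for every proper $Y$, and $\omega_X$ is globally generated; see [Cat, Proposition 1.10] and [CFHR, Theorem 3.3]. Put $Z=Y^c$ and $\xi=Y\cap Z$. Dualizing $0\to\mathcal O_X\to\mathcal O_Y\oplus\mathcal O_Z\to\mathcal O_\xi\to0$ gives
$$0\to\omega_Y\oplus\omega_Z\to\omega_X\to\omega_\xi\to0,\tag{2}$$
where $\omega_Y$ consists of the sections of $\omega_X$ vanishing on $Z$. In particular $\omega_\xi=\omega_X|_\xi$, so $\xi$ is Gorenstein.

We regard $V=H^0(X,\omega_X)$ as a space of meromorphic forms on $\widetilde X$. Its poles are exactly the points over the singularities. A nonzero $\omega\in V$ is *good* if, as a section of $\omega_X$, it vanishes at no singular point. Its divisor then lies in $X_{\rm sm}$ and has degree $2g-2$. A general form is good and has simple zeros.

We write $\operatorname{Pic}(X)$ additively, and $J(X)$ is its identity component. The Abel map $a\colon X_{\rm sm}\to\operatorname{Pic}(X)$, $x\mapsto\mathcal O_X(x)$, is injective because $\omega_X$ has no base points. Pullback by $a$ identifies the invariant $1$-forms on $J(X)$ with $V$.

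### 2.2. Compactified Jacobians

Unless otherwise stated, a *sheaf* is a torsion-free rank-1 sheaf $I$ on $X$ with $\chi(I)=0$. Let $I_Y$ be the largest torsion-free quotient of $I|_Y$, and put $I^Y=\ker(I\to I_{Y^c})$. We call $I$ *semistable* if $\chi(I_Y)\ge0$ for all proper $Y$, and *stable* if all these inequalities are strict. For line bundles these conditions depend only on the multidegree, and they are preserved by $L\mapsto\omega_X\otimes L^{-1}$.

A *polarization* $q$ assigns rational numbers with sum zero to the components of $X$. Let $q_Y$ be their sum over $Y$. We say that $q$ is *general* if $q_Y\notin\mathbb Z$ for every proper $Y$ with $Y$ and $Y^c$ connected. In this case the sheaves with $\chi(I_Y)\ge q_Y$ for all $Y$ form a projective scheme $\overline J_X(q)$, called a *fine compactified Jacobian* [Est], [MRV1]. Those of other degrees are translates of these.

Two general polarizations lie in the same *chamber* if the integers $\lceil q_Y\rceil$ agree whenever $Y$ and $Y^c$ are connected. This happens if and only if they define the same set of sheaves [FPV, Theorems A and C]. If $X$ has planar singularities, then $\overline J_X(q)$ is a reduced local complete intersection, and its smooth locus is the dense subset of line bundles [MRV1, Theorem A].

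We say that $q$ is *small* if $|q_Y|<1$ for all $Y$. Then $\overline J_X(q)$ contains all stable sheaves and only semistable ones. Given a component $v_0$, take $q$ positive and very small on all other components. This gives the *Esteves compactified Jacobian* $\overline J_X^{\,v_0}$. It parametrizes the semistable sheaves with $\chi(I_Y)>0$ for every proper $Y$ not containing $v_0$, that is, the $v_0$-quasistable sheaves.

Let $\theta$ be the inverse of the determinant of cohomology of a universal sheaf. It has a canonical section, whose zero scheme $\Theta$ is supported on the sheaves with $h^0>0$.

### 2.3. Graphs

Let $\Gamma$ be a connected oriented graph without bridges, with edge set $E$. We put $\partial e=\operatorname{head}(e)-\operatorname{tail}(e)$ and $H=\ker\partial\subset\mathbb Z^E$. The half-edges of $e$ at its head and tail are $e^+$ and $e^-$. For $\gamma\in H$ we set $\gamma_{e^\pm}=\pm\gamma_e$.

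Two edges are *in series* if their coordinates are proportional on $H$. For distinct edges this means that they form a cut. The equivalence classes are the *C1-sets*. If $S$ is a C1-set, its edges join the connected components of $\Gamma\setminus S$ in a cycle, and every other C1-set lies inside one of these components [CV, Section 2].

A *block* is a biconnected component of $\Gamma$. Let $Y$ be a set of vertices such that $Y$ and $Y^c$ are nonempty and connected. The *oriented bond* $\beta_Y\in\mathbb Z^E$ is defined by $\langle\beta_Y,x\rangle=(\partial x)_Y$. The oriented bonds are the primitive vectors of minimal support in $H^\perp$.

### 2.4. Matroids

A subspace $W\subset\mathbb C^\Delta$ defines a matroid on the finite set $\Delta$. Its bases are the subsets $B$ such that $W\to\mathbb C^B$ is an isomorphism. Its *connected components* form the finest partition of $\Delta$ along which $W$ is a direct sum. The *base polytope* is the convex hull in $\mathbb R^\Delta$ of the indicator vectors of the bases.

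Two vertices of this polytope are adjacent exactly when the bases differ by a single exchange [GGMS]. Two distinct elements occur in some exchange exactly when they lie in a common circuit, that is, in the same connected component. Hence the edge vectors of the base polytope are
$$\Phi=\{\mathbf e_x-\mathbf e_y:\ x\ne y\text{ in the same connected component}\}.\tag{3}$$
This is a root system whose irreducible factors are of type $A$.

## 3. Theta divisors and their Gauss maps

For line bundles on nodal curves, Corollary 3.2 and the irreducibility statement in Proposition 3.3 are due to Beauville [Bea] and Caporaso [Cap], respectively. We need them for all admissible curves.

**Lemma 3.1.** *Let $I$ be a sheaf and $N\subset J(X)$ an irreducible subvariety such that $h^0(I\otimes M)>0$ for all $M\in N$. Let $M\in N$ be general, and let $s$ be a nonzero section of $I\otimes M$, with support $Y$. Then*
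$$\operatorname{codim}N\ \ge\ h^1(I^Y\otimes M)\ \ge\ 1+\chi(I_{Y^c}),$$
*where $I_\emptyset=0$.*

*Proof.* We may assume that $N$ is smooth at $M$, and that $h^0(I^Y\otimes-)$ is constant on $N$ near $M$ for every subcurve $Y$. Then $s$, as a section of $I^Y\otimes M$, extends to first order in every direction $v\in T_MN\subset H^1(\mathcal O_X)$. That is, $s\cup v=0$. By Serre duality, $t(s)\in V$ annihilates $T_MN$ for every $t\in\operatorname{Hom}(I^Y\otimes M,\omega_X)$.

The map $t\mapsto t(s)$ is injective, since $s$ generates $I^Y\otimes M$ at the generic points of $Y$. This gives the first inequality. The second follows from $\chi(I^Y)=-\chi(I_{Y^c})$. ∎

**Corollary 3.2.** *A sheaf $I$ is semistable if and only if $h^0(I\otimes M)=0$ for general $M\in J(X)$.*

*Proof.* If $I$ is semistable, Lemma 3.1 rules out $N=J(X)$. Conversely, if $H^1(I\otimes M)=0$, then $H^1(I_Y\otimes M)=0$, so $\chi(I_Y)\ge0$. ∎

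Thus for a semistable multidegree $\underline d$ the set
$$\Theta_{\underline d}=\{L\in\operatorname{Pic}^{\underline d}(X):h^0(L)>0\}$$
has pure codimension one, if it is nonempty. We give it the reduced structure. Its *Gauss map* sends a smooth point to its conormal line, which is a point of $\mathbb P(V)$.

**Proposition 3.3.**

1. *Let $\omega$ be a good form, and let $D\le\operatorname{div}\omega$ be an effective divisor of degree $g-1$ with $h^0(\mathcal O_X(D))=1$. Then the multidegree $\underline d$ of $D$ is stable, and $\mathcal O_X(D)$ is a smooth point of $\Theta_{\underline d}$ with Gauss image $[\omega]$.*
2. *If $\underline d$ is stable, then $\Theta_{\underline d}$ is irreducible, its general point is as in (1), and its Gauss map is dominant.*
3. *If $\underline d$ is semistable but not stable, then no component of $\Theta_{\underline d}$ has dominant Gauss map.*

*Proof.* (1) Put $L=\mathcal O_X(D)$. By Riemann–Roch, $H^0(\omega_X(-D))=\mathbb C\omega$. For proper $Y$, the space $H^1(L|_Y)$ is dual to the space of sections of $\omega_X(-D)$ vanishing on $Y^c$, so it is zero. Since $h^0(L|_Y)>0$, we get $\chi(L|_Y)>0$.

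Near $L$, the theta locus is defined by the determinant of a square matrix of corank one. The differential of this determinant is the product of the generators of $H^0(L)$ and $H^0(\omega_X\otimes L^{-1})$, which is $\omega$.

(2) A stable multidegree has nonnegative entries, so $\Theta_{\underline d}\ne\emptyset$. Apply Lemma 3.1 to one of its components. At a general point $L$, every nonzero section has support $X$, and $h^0(L)=1$. So $L=\mathcal O_X(D)$ for an effective Cartier divisor $D$.

Adding small constants to the local equations of $D$ moves it into $X_{\rm sm}$. Hence $\Theta_{\underline d}$ is the closure of the image of the irreducible variety of effective divisors on $X_{\rm sm}$ of multidegree $\underline d$. The same applies to $\omega_X\otimes L^{-1}$. Therefore, for general $L$, the product of the sections of $L$ and $\omega_X\otimes L^{-1}$ is a good form. The divisor of a good form has finitely many subdivisors. So the Gauss map is generically finite, and hence dominant.

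(3) Suppose $\chi(L|_Y)=0$ for a proper $Y$. All terms of $0\to L^{Y^c}\to L\to L|_Y\to0$ have Euler characteristic zero. So $L$ has a section if and only if one of the outer terms does. These terms depend only on $L|_{Y^c}$ and on $L|_Y$, respectively.

Hence each component of $\Theta_{\underline d}$ is invariant under the identity component of the kernel of $J(X)\to J(Y)$ or of $J(X)\to J(Y^c)$. Its Gauss image then lies in $\mathbb P(H^0(\omega_Y))$ or in $\mathbb P(H^0(\omega_{Y^c}))$. These are proper subspaces, since $\omega_X$ is globally generated. ∎

**Definition 3.4.** We let $\mathcal T(X)$ be the set of divisors $\Theta_{\underline d}-L\subset J(X)$, where $\underline d$ is stable and $L\in\operatorname{Pic}^{\underline d}(X)$.

By Serre duality, $\mathcal T(X)$ is preserved by $-1$.

## 4. Twists

**Definition 4.1.** Let $Z$ be a proper subcurve with $\delta_Z=2$. Put $Y=Z^c$ and $\xi=Y\cap Z$, so that $\mathcal O_X=\mathcal O_Y\times_{\mathcal O_\xi}\mathcal O_Z$. Let $\iota$ be the involution $u\mapsto\operatorname{tr}(u)-u$ of the algebra $\mathcal O_\xi$. The *twist* of $X$ along $Z$ is the curve $X^\tau$ obtained by gluing $Y$ and $Z$ along $\xi$ through $\iota$. We let $\epsilon_Z$ be the function on $\widetilde X$ equal to $1$ over $Y$ and to $-1$ over $Z$.

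If $\xi$ consists of two points, these are nodes, and the twist exchanges their branches on $Z$. If $\xi$ is supported at one point $p$, the twist replaces the maximal ideal $\mathfrak m_p$ by $\epsilon_Z\mathfrak m_p$.

**Definition 4.2.** An isomorphism of algebraic groups $\alpha\colon J(X)\to J(X')$ is *geometric* if there are an isomorphism $\sigma\colon\widetilde X\to\widetilde X'$ and a locally constant function $\epsilon\colon\widetilde X\to\{\pm1\}$ such that
$$\alpha\big(a(x)-a(y)\big)=\epsilon(x)\big(a'(\sigma x)-a'(\sigma y)\big)$$
for general points $x,y$ of any one component.

Pulling back invariant forms, we see that then $\sigma^*V'=\epsilon V$.

**Lemma 4.3.** *The curve $X^\tau$ is admissible. There is a geometric isomorphism $\tau\colon J(X)\to J(X^\tau)$ with $\sigma=\mathrm{id}$ and $\epsilon=\epsilon_Z$, and it carries $\mathcal T(X)$ onto $\mathcal T(X^\tau)$.*

*Proof.* The group $\operatorname{Pic}(X)$ consists of divisors on $X_{\rm sm}$, modulo divisors of rational functions that are units at the singular points. Let $(f_Y,f_Z)$ be such a function, with restriction $u$ to $\xi$. The norm $u\,\iota(u)$ is a constant, and $(f_Y,\ u\,\iota(u)/f_Z)$ is such a function on $X^\tau$. Therefore
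$$D_Y+D_Z\longmapsto D_Y-D_Z$$
defines an isomorphism $\tau\colon\operatorname{Pic}(X)\to\operatorname{Pic}(X^\tau)$. It is algebraic, because Abel maps of large multidegree are smooth and surjective. In particular $H^0(\omega_{X^\tau})=\epsilon_ZV$.

The twist changes neither the conductor in $\widetilde X$ nor the $\delta$-invariants. So $X^\tau$ is Gorenstein, and its dualizing sheaf has the same degrees as $\omega_X$. It has no separating node, since $\epsilon_ZV$ has poles at all nodes.

The subcurves $Y$ and $Z$ are connected. So (2) shows that the image of $V$ in $\omega_X|_\xi$ is a line. For every good form $\omega$ we thus have
$$V=\mathbb C\omega\oplus H^0(\omega_Y)\oplus H^0(\omega_Z).$$
Let $\underline d$ be stable, let $\mathcal O_X(D)\in\Theta_{\underline d}$ be general, and write $\operatorname{div}\omega=D+D^*$ as in Proposition 3.3. Both $D$ and $D^*$ have stable multidegree, and $p_a(Y)+p_a(Z)=g-1$. This forces both to have degree $p_a(Y)$ on $Y$ and $p_a(Z)$ on $Z$. Moreover, no nonzero element of $H^0(\omega_Y)$ vanishes on $D_Y$, and no nonzero element of $H^0(\omega_Z)$ vanishes on $D_Z^*$.

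It follows that $D_Y+D_Z^*$ satisfies the hypotheses of Proposition 3.3(1) on $X^\tau$, for the good form $\epsilon_Z\omega$. Now
$$D_Y+D_Z^*=(D_Y-D_Z)+(\operatorname{div}\omega)_Z .$$
The class of $(\operatorname{div}\omega)_Z$ in $\operatorname{Pic}(X^\tau)$ does not depend on $\omega$. Indeed, the ratio $f$ of two good forms equals a constant $c$ on $\xi$, so $(c,f|_Z)$ is a unit at the singular points of $X^\tau$.

Hence $\tau$ maps $\Theta_{\underline d}$ onto a translate of a stable theta divisor of $X^\tau$. Twisting twice gives back $X$, so the lemma follows. ∎

**Proposition 4.4.** *Every geometric isomorphism is, up to sign, a composition of twists and of an isomorphism induced by an isomorphism of curves.*

*Proof.* Identify the normalizations through $\sigma$, so that $V'=\epsilon V$. We may replace $X$ by its twist along $Z$, provided we replace $\epsilon$ by $\epsilon\epsilon_Z$. We will reach $X=X'$ with $\epsilon$ constant. Then $\alpha=\pm1$, because the differences $a(x)-a(y)$ generate $J(X)$.

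*Step 1: what $V$ determines.* Let $\Pi\subset\widetilde X$ be the common set of poles of $V$ and $V'$. Write
$$\prod_{x\in\Pi}\widehat{\mathcal O}_{\widetilde X,x}=\mathbb C^\Pi\oplus\prod_{x\in\Pi}\widetilde{\mathfrak m}_x .$$
By Serre duality, the annihilator of $V$ under the residue pairing is $\prod_p\widehat{\mathcal O}_{X,p}+H^0(\mathcal O_{\widetilde X})$, where $p$ runs over the singular points. This space equals $U\oplus\mathfrak m$. Here $\mathfrak m=\prod_p\mathfrak m_p$ is the product of the completed maximal ideals. The subspace $U\subset\mathbb C^\Pi$ is spanned by $H^0(\mathcal O_{\widetilde X})$ and by the indicator functions $1_p$ of the fibers over the singular points. We conclude that
$$U'=\epsilon U,\qquad\mathfrak m'=\epsilon\mathfrak m .$$

Suppose that $\mathfrak m_p=\mathfrak m_1\oplus\mathfrak m_2$ along a nontrivial partition of the branches at $p$, and put $R_i=\mathbb C\oplus\mathfrak m_i$. Since $X$ is Gorenstein, $\widehat{\mathcal O}_{X,p}$ has colength one in $\operatorname{End}(\mathfrak m_p)$. It also has colength one in $R_1\times R_2$. So $\operatorname{End}(\mathfrak m_i)=R_i$, both $R_i$ are regular, and $p$ is a node.

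Consider the finest partition of $\Pi$ along which $\mathfrak m$ is a product. By the above, its parts are the fibers over the non-nodal singular points and the single branches of the nodes. The latter are exactly the parts $\{x\}$ whose factor is all of $\widetilde{\mathfrak m}_x$. This description is unchanged when we multiply by $\epsilon$. Hence $X$ and $X'$ have the same nodal branches and the same fibers over non-nodal singular points, and at such a point $\mathfrak m_p'=\epsilon\mathfrak m_p$.

*Step 2: non-nodal singular points.* Suppose that $\epsilon$ is not constant over such a point $p$. Since $1_p\in U'$, we have $\epsilon1_p\in U$. So there is a locally constant function $h$ on $\widetilde X$ that equals $\epsilon$ over $p$ and is constant over every other singular point. Each connected component of $X\setminus\{p\}$ has a branch at $p$, so $h$ takes only the values $\pm1$. Let $Y$ and $Z$ be the subcurves where $h=1$ and $h=-1$. Then $\xi=Y\cap Z$ is supported at $p$.

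We have $\mathfrak m_p^2=(\epsilon\mathfrak m_p)^2\subset\epsilon\mathfrak m_p$. So every $f\in\mathfrak m_p^2$ is the sum of the elements $(f\pm\epsilon f)/2$ of $\mathfrak m_p$, which vanish on $Z$ and on $Y$ respectively. Thus the maximal ideal of $\mathcal O_\xi$ has square zero. As $\xi$ is Gorenstein, its length is at most two, and hence equal to two.

Twisting along $Z$ makes $\epsilon$ constant over $p$. It does not affect the constancy of $\epsilon$ over the other singular points. We may therefore assume that $\epsilon$ is constant over every non-nodal singular point.

*Step 3: nodes.* Now $X$ and $X'$ have the same partial normalization $\widehat X$ at all their nodes, and $\epsilon$ is locally constant on $\widehat X$. Let $\Gamma$ and $\Gamma'$ be the graphs whose vertices are the connected components of $\widehat X$ and whose edges are the nodes. They have no bridges, and they have the same vertices and half-edges. Taking residues at the half-edges maps $V$ onto $H_1(\Gamma,\mathbb C)$. Therefore $H_1(\Gamma',\mathbb C)=\epsilon H_1(\Gamma,\mathbb C)$, and the two graphs have the same C1-sets, viewed as sets of half-edges.

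Fix a C1-set $S$. An edge of $\Gamma'\setminus S$ joins two half-edges of another C1-set, and these lie in one connected component of $\Gamma\setminus S$. The same holds with the graphs exchanged. So the components of $\Gamma\setminus S$ and of $\Gamma'\setminus S$ have the same vertex sets. Each of them carries two half-edges of $S$, and both graphs arrange them in a cycle.

Twisting along a union of consecutive components reverses that segment of the cycle and changes no edge outside $S$. Such reversals generate all reorderings and flips of the components. Treating the C1-sets one at a time, we reach $X=X'$.

Finally, for every edge $e$ there is a cycle $\gamma$ with $\gamma_e\neq0$. As $\epsilon\gamma$ is also a cycle, $\epsilon(e^+)=\epsilon(e^-)$. So $\epsilon$ is constant. ∎

**Remark 4.5.** The rearrangement in Step 3 uses only that the C1-sets agree. Hence two admissible nodal curves are related by twists if and only if they are C1-equivalent in the sense of [CV].

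## 5. Torelli theorem for Gorenstein curves

In this section we prove the following theorem.

**Theorem 5.1.** *Let $X$ and $X'$ be admissible curves and let $\alpha\colon J(X)\to J(X')$ be an isomorphism of algebraic groups. The following conditions are equivalent.*

1. *$\alpha$ carries $\mathcal T(X)$ onto $\mathcal T(X')$.*
2. *$\alpha$ is geometric.*
3. *Up to sign, $\alpha$ is a composition of twists and of an isomorphism induced by an isomorphism of curves.*

**Corollary 5.2.** *If condition (1) holds and $\delta_Y\ge3$ for every proper subcurve $Y$ of $X$, then $\alpha$ or $-\alpha$ is induced by an isomorphism $X\to X'$.*

Let $\Omega\subset V$ be a small ball around a general form. For $\omega\in\Omega$ we can write
$$\operatorname{div}\omega=\sum_{x\in\Delta}x(\omega),\qquad|\Delta|=2g-2,$$
where the points $x(\omega)\in X_{\rm sm}$ are distinct and depend holomorphically on $\omega$. Let $W_\omega$ be the image of $V$ in $\bigoplus_{x}\omega_X|_{x(\omega)}\cong\mathbb C^\Delta$. The kernel of $V\to W_\omega$ is $\mathbb C\omega$, so $\dim W_\omega=g-1$. The matroid $\mathcal M$ of $W_\omega$ does not depend on $\omega\in\Omega$.

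Define
$$\psi_x\colon\Omega\to\operatorname{Pic}(X),\qquad\psi_x(\omega)=a(x(\omega)),\qquad Q_x=d\psi_x .$$
The Lie algebra of $J(X)$ is $V^*$, so at each $\omega$ the differential $Q_x$ is a bilinear form on $V$. Differentiating the equation $(\omega+t\eta_1)(x(t))=0$ gives
$$Q_x(\eta_1,\eta_2)=-\operatorname{Res}_{x(\omega)}\frac{\eta_1\eta_2}{\omega}.\tag{4}$$
Note that $Q_x\ne0$, since $\omega_X$ has no base points.

**Lemma 5.3.** *For $n\in\mathbb R^\Delta$, we have $\sum_xn_xQ_x=0$ if and only if $n$ is constant on each connected component of $\mathcal M$.*

*Proof.* Fix $\omega\in\Omega$. Give $\bigoplus_x\omega_X|_{x(\omega)}$ the nondegenerate diagonal form $\sum_x\operatorname{Res}_{x(\omega)}(\eta_1\eta_2/\omega)$. For $\eta_1,\eta_2\in V$, the form $\eta_1\eta_2/\omega$ is a section of $\omega_X(\operatorname{div}\omega)$. So $W_\omega$ is isotropic by the residue theorem. It has half the dimension of the ambient space, and hence $W_\omega^\perp=W_\omega$.

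By (4), the sum $\sum_x n_xQ_x$ vanishes at $\omega$ if and only if the diagonal matrix $n$ maps $W_\omega$ into $W_\omega^\perp=W_\omega$. This holds if and only if $W_\omega$ is the direct sum of its intersections with the eigenspaces of $n$, that is, if and only if $n$ is constant on connected components. ∎

**Proposition 5.4.** *Suppose that $\alpha$ carries $\mathcal T(X)$ onto $\mathcal T(X')$. Identify $J(X)$ with $J(X')$, and $V$ with $V'$, through $\alpha$, and choose $\Omega$ general for both curves. Then there are a bijection $\pi\colon\Delta\to\Delta'$ and signs $\epsilon_x$ such that $Q_x=\epsilon_xQ'_{\pi(x)}$ for all $x\in\Delta$.*

*Proof.* For a basis $B$ of $\mathcal M$, put $\psi_B=\sum_{x\in B}\psi_x$ and $Q_B=d\psi_B$. The bases are the subsets of size $g-1$ that give a divisor with $h^0=1$. By Proposition 3.3(1), each $\psi_B$ is a section over $\Omega$ of the Gauss map of a stable theta divisor.

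There are no other sections. Indeed, by Proposition 3.3(2), the points not of the form described in Proposition 3.3(1) lie in a subset of dimension at most $g-2$, and we may assume that its Gauss image misses $\Omega$. So the finite set $\{Q_B\}$ depends only on $\mathcal T(X)$. Thus
$$\{Q_B\}=\{Q'_{B'}\}$$
inside the real vector space of $V^*$-valued holomorphic $1$-forms on $\Omega$.

Let $N\subset\mathbb R^\Delta$ be the space of vectors with sum zero on each connected component of $\mathcal M$. It is spanned by the root system $\Phi$ of (3), and the base polytope lies in a translate of $N$. By Lemma 5.3, the linear map $Q\colon\mathbf e_x\mapsto Q_x$ is injective on $N$. Hence $Q$ maps the base polytope isomorphically onto the convex hull of $\{Q_B\}$. The same holds for $X'$. Comparing edge vectors, we obtain $Q(\Phi)=Q'(\Phi')$.

So $(Q'|_{N'})^{-1}\circ Q\colon N\to N'$ is a linear bijection taking $\Phi$ onto $\Phi'$. It is therefore an isomorphism of root systems. Every component of $\mathcal M$ has at least two elements, by Lemma 5.3 and because $Q_x\ne0$. So the components correspond to the irreducible factors of $\Phi$.

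An isomorphism between root systems of type $A$ is a permutation of the coordinates, up to sign. We thus get a bijection $\pi$ matching the connected components, and a sign $\epsilon_C$ for each component $C$, such that
$$Q_x-Q_y=\epsilon_C\big(Q'_{\pi(x)}-Q'_{\pi(y)}\big)\qquad\text{for }x,y\in C .$$
Sum over $y\in C$. By Lemma 5.3, both $\sum_{y\in C}Q_y$ and $\sum_{y\in C}Q'_{\pi(y)}$ vanish. Hence $Q_x=\epsilon_CQ'_{\pi(x)}$. ∎

*Proof of Theorem 5.1.* Proposition 4.4 shows that (2) implies (3), and Lemma 4.3 shows that (3) implies (1). Assume (1), and keep the notation of Proposition 5.4.

For a component $X_i$, let $C_i\subset J(X)$ be the closure of a translate of $a(X_i\cap X_{\rm sm})$. Call two irreducible curves in $J(X)$ *equivalent* if they differ by a translation and a sign. By Proposition 5.4, the map $\psi_x-\epsilon_x\psi'_{\pi(x)}$ is constant. So if $x$ lies on $X_i$ and $\pi(x)$ lies on $X'_j$, then $C_i$ shares an analytic arc with a curve equivalent to $C'_j$. Hence $C_i$ and $C'_j$ are equivalent.

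Since $a$ is birational onto its image, the number of elements of $\Delta$ on $X_i$ is the degree of the moving part of the linear system cut by $V$ on the normalization of $C_i$. This number depends only on the equivalence class of $C_i$, and it is positive because $\omega_X$ is ample. As $\pi$ is a bijection, each equivalence class occurs for equally many components of $X$ and of $X'$.

Match the components accordingly. The equivalences between matched curves give an isomorphism $\sigma\colon\widetilde X\to\widetilde X'$ and signs $\epsilon$ as in Definition 4.2. So (2) holds. ∎

We now pass to compactified Jacobians. For $q$ small and general and $X$ with planar singularities, Corollary 3.2 shows that $\Theta$ is an effective Cartier divisor on $\overline J_X(q)$.

**Theorem 5.5.** *Let $X$ and $X'$ be admissible curves with planar singularities, and let $q,q'$ be small general polarizations. Suppose that $\phi\colon\overline J_X(q)\to\overline J_{X'}(q')$ is an isomorphism of varieties such that $\phi^*\Theta'$ is numerically equivalent to $\Theta$. Then $X'$ is isomorphic to a curve obtained from $X$ by twists.*

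We write $t_M$ for translation by $M\in J(X)$. By [MRV2, Theorems C and D], the map
$$\beta\colon M\longmapsto t_M^*\theta\otimes\theta^{-1}$$
is an isomorphism from $J(X)$ onto the algebraic group of numerically trivial line bundles on $\overline J_X(q)$.

**Lemma 5.6.** *Under these hypotheses, every effective Cartier divisor numerically equivalent to $\Theta$ equals $t_M^*\Theta$ for a unique $M\in J(X)$.*

*Proof.* It suffices to prove that $h^0(\theta)=1$. By Corollary 3.2, no point lies on all translates of $\Theta$. So $\theta$ is nef.

By [MRV1, Theorem C], $\overline J_X(q)$ is the closed fiber of a flat projective morphism $u\colon\mathcal J\to\operatorname{Spec}R$, where $R$ is the semiuniversal deformation ring of $X$. The scheme $\mathcal J$ is regular and irreducible, with trivial relative dualizing sheaf. The generic fiber is the degree $g-1$ Picard variety of a smooth curve.

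The determinant of cohomology extends $\theta$ to a $u$-nef and $u$-big line bundle on $\mathcal J$. By the relative Kawamata–Viehweg theorem, in the form of [Mur, Theorem A], $R^iu_*\theta=0$ for $i>0$. By base change, the higher cohomology of $\theta$ vanishes on the closed fiber. So $h^0(\theta)=\chi(\theta)$, and this is $1$ by computing on the generic fiber. ∎

*Proof of Theorem 5.5.* By Lemma 5.6, after composing with a translation we may assume that $\phi(\Theta)=\Theta'$. Put $\alpha=\beta'^{-1}\circ\phi_*\circ\beta$. The same lemma gives $\phi(t_M^*\Theta)=t_{\alpha(M)}^*\Theta'$ for all $M$.

The map $\phi$ preserves smooth loci, so it takes line bundles to line bundles. For a line bundle $L\in\overline J_X(q)$ of multidegree $\underline d$ we have
$$\{M\in J(X):L\in t_M^*\Theta\}=\Theta_{\underline d}-L .$$
Thus $\alpha$ carries this set to the corresponding set for $\phi(L)$. By Proposition 3.3, the sets of this form that have a component with dominant Gauss map are exactly the members of $\mathcal T(X)$. Now apply Theorem 5.1. ∎

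## 6. Torelli theorem for fine compactified Jacobians of nodal curves

From now on $X$ and $X'$ are stable curves without separating nodes, and $\Gamma$ is the dual graph of $X$. We identify half-edges with the branches of the nodes, and an oriented edge $e$ with the half-edge $e^+$. There is an exact sequence
$$0\to T\to J(X)\to A\to0,\qquad T=\operatorname{Hom}(H,\mathbb G_m),\qquad A=J(\widetilde X).$$

Let $X_e$ be the normalization of $X$ at the node $e$. Let $\kappa_e(t)\in T$ be the line bundle of functions $f$ on $X_e$ with $f(e^+)=tf(e^-)$. The cocharacter $\kappa_e$ is the $e$-th coordinate on $H$, and $\kappa_{-e}=-\kappa_e$. Its image $K_e$ is the kernel of $\operatorname{Pic}(X)\to\operatorname{Pic}(X_e)$.

A *signed bijection* $\rho$ is a bijection between the oriented edges of $\Gamma$ and $\Gamma'$ that commutes with reversal. We say that $\rho$ *covers* an isomorphism $\alpha\colon J(X)\to J(X')$ if $\alpha\circ\kappa_e=\kappa'_{\rho(e)}$ for all $e$. The relations among the $\kappa_e$ form $H^\perp$, so in this case $\rho(H)=H'$. Through $\partial$, the space of polarizations is $\mathbb Q^E/H_{\mathbb Q}$. Hence $\rho$ induces a linear bijection $\bar\rho$ between polarizations. It preserves integral ones and, since $\rho$ preserves oriented bonds, general ones.

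**Theorem 6.1.** *Let $q$ and $q'$ be general polarizations on $X$ and $X'$. The following conditions are equivalent.*

1. *There is a polarized isomorphism of varieties $\overline J_X(q)\to\overline J_{X'}(q')$.*
2. *There are a geometric isomorphism $\alpha\colon J(X)\to J(X')$, a signed bijection $\rho$ covering it, and an integral polarization $D$, such that $\bar\rho(q)+D$ and $q'$ lie in the same chamber.*

Every isomorphism of varieties induces a well-defined isomorphism $A\to A'$, by Proposition 6.4 below. *Polarized* means that the latter preserves the principal polarizations.

**Corollary 6.2.** *Any one fine compactified Jacobian of $X$, as a variety, together with the principal polarization of $A$, determines $X$ up to C1-equivalence. If all components of $X$ are rational, the variety alone does.*

We recall the description of $\overline J_X(q)$ due to Oda and Seshadri [OS] (see also [Ale], and [CKV] for the local structure). Let $g_v$ be the geometric genus of the component $v$, and put
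$$d^0_v=g_v-1+\#\{e:\operatorname{tail}(e)=v\}.$$
Decompose $\mathbb R^E$ into unit cubes. For an open face $F$, let $S(F)$ be the set of coordinates that are constant on $F$, and let $n(F)=\lceil x\rceil$ for $x\in F$. Let $O_F$ be the set of pushforwards of line bundles of multidegree
$$\underline d^0+\partial n(F)-\sum_{e\in S(F)}\operatorname{tail}(e)$$
on the normalization of $X$ at $S(F)$.

Every $J(X)$-orbit of sheaves is of the form $O_F$, with $F$ unique up to translation by $H$. A direct count gives $\chi(I_Y)=\max_{x\in\overline F}(\partial x)_Y$ for $I\in O_F$. The zonotope $\partial(\overline F)$ is cut out by the inequalities indexed by subcurves. So $O_F\subset\overline J_X(q)$ if and only if $\overline F$ meets the affine space $\mathbb A_q=\partial^{-1}(q)$. Likewise, $O_F$ is semistable if and only if $\overline F$ meets $H_{\mathbb R}$. A full-dimensional cube $F$ is stable if and only if $F$ itself meets $H_{\mathbb R}$.

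For general $q$, the hyperplanes $x_e\in\mathbb Z$ cut a simple arrangement on $\mathbb A_q$. We call its open cells *regions*, label them by $n=n(F)$, and call their facets *walls*. The following facts hold.

- The cells of codimension $r$, modulo $H$, correspond to the orbits of codimension $r$. For such a cell $\Gamma\setminus S(F)$ is connected, so the $\kappa_e$ with $e\in S(F)$ are part of a basis of the cocharacter lattice of $T$.
- Near a point of such an orbit, $\overline J_X(q)$ is analytically the product of $r$ nodes and a smooth variety. The local branches correspond to the regions around the cell.
- The normalization of $\overline J_X(q)$ is the disjoint union, over the regions modulo $H$, of varieties $\overline P_n$. Here $\overline P_n$ compactifies $P_n=\operatorname{Pic}^{\underline d^0+\partial n}(X)$. It is a bundle over an $A$-torsor, whose fiber is the smooth toric variety of the region.
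- The wall $x_e=n_e$ of the region $n$ gives the boundary divisor of limits $\lim_{t\to\infty}(L+\kappa_e(t))$. Such a limit is the pushforward of $L|_{X_e}(-e^-)$. The wall $x_e=n_e-1$ gives the limits for $t\to0$, which are the pushforwards of $L|_{X_e}(-e^+)$.

For each edge $e$, choose $\ell_e\in\operatorname{Pic}(X)$ whose pullback to $X_e$ is $\mathcal O(e^+-e^-)$. Its multidegree is $\partial e$, and it is unique up to $K_e$. If the regions $n$ and $n+e$ share a wall, then for $L_1\in P_n$ and $L_2\in P_{n+e}$ we have
$$\lim_{t\to\infty}(L_1+\kappa_e(t))=\lim_{t\to0}(L_2+\kappa_e(t))\iff L_2\in L_1+\ell_e+K_e .\tag{5}$$

**Definition 6.3.** The *period map* is $\wp\colon H\to J(X)$, $\wp(\gamma)=\sum_e\gamma_e\ell_e$. If $\rho$ covers $\alpha$, we say that $(\alpha,\rho)$ *preserves periods* if $\alpha\circ\wp=\wp'\circ\rho$ for some choice of the $\ell_e$ and $\ell'_e$.

Whenever $\rho$ is given, we reorient $\Gamma'$ and identify $E'$ with $E$ so that $\rho$ is the identity. The next two propositions classify fine compactified Jacobians as abstract varieties.

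**Proposition 6.4.** *Let $\phi\colon\overline J_X(q)\to\overline J_{X'}(q')$ be an isomorphism of varieties. Then $\phi$ is equivariant with respect to an isomorphism $\alpha\colon J(X)\to J(X')$, covered by a signed bijection $\rho$, and $(\alpha,\rho)$ preserves periods. There is an integral $D$ such that $\phi(P_n)$ has multidegree $\underline d'^0+\partial'n+D$ for every region $n$, and $\bar\rho(q)+D$ lies in the chamber of $q'$.*

*Proof.* The orbits of codimension $r$ are the connected components of the locus with $2^r$ local branches. So $\phi$ takes orbits to orbits.

*The signed bijection.* Call a boundary divisor of the normalization a *side*. It is given by a region $n$ and one of its walls. Its *type* is $e$ if the wall is $x_e=n_e$, and $-e$ if the wall is $x_e=n_e-1$.

At a point of an orbit of codimension two, the four local branches form a square, whose oriented edges are germs of sides. Call two sides *parallel* if they come from opposite edges of such a square, oriented in the same direction. This relation is intrinsic to the variety, and parallel sides have the same type.

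Conversely, any two sides of the same type are joined by a chain of parallel sides. This is because the walls in a hyperplane $x_e=m$ are connected through cells of codimension two, and $H$ permutes these hyperplanes transitively. So $\phi$ induces a bijection $\rho$ on types. It commutes with reversal, since the two sides over an orbit of codimension one have opposite types.

*Equivariance.* A morphism of semiabelian varieties is a homomorphism followed by a translation. So $\phi|_{P_n}$ is equivariant with respect to an isomorphism $\alpha_n\colon J(X)\to J(X')$. By continuity, the same is true on $\overline P_n$. A side of type $e$ corresponds to the primitive ray generator $\kappa_e$ of the fan. Hence $\alpha_n\kappa_e=\kappa'_e$ whenever the region $n$ has a wall of type $\pm e$.

Suppose that $n$ and $n+e$ share a wall, and choose a vertex of this wall. Each hyperplane through the vertex supports a wall of both regions, and the corresponding cocharacters form a basis. So $\alpha_n$ and $\alpha_{n+e}$ agree on $T$. They also agree modulo $K'_e$, because the common boundary orbit is a torsor under $J(X)/K_e$. Their difference is thus a homomorphism $A\to K'_e\cong\mathbb G_m$, and so it is zero. Hence all the $\alpha_n$ are equal to one isomorphism $\alpha$, which is covered by $\rho$.

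*The chamber.* Crossing a side of type $e$ adds $\partial e$ to the multidegree on $X$, and $\partial'e$ on $X'$. This gives the constant $D$. After tensoring by a line bundle of multidegree $-D$, we may assume $D=0$, so that $\phi(P_n)=P'_n$. The cells in the closure of a region correspond to the sets of sides that meet in $\overline P_n$. So $\mathbb A_q$ and $\mathbb A_{q'}$ meet the same faces, that is, $\overline J_{X'}(\bar\rho(q))=\overline J_{X'}(q')$.

*Periods.* For a wall $w$ between $n$ and $n+e$, and for $L\in P_n$, put
$$k_w=\phi(L+\ell_e)-\phi(L)-\ell'_e .$$
By (5) we have $k_w\in K'_e$. By equivariance, $k_w$ does not depend on $L$. It is also unchanged when $w$ is translated by $H$.

Consider a cell of codimension two, with adjacent walls $w_1,w_2$ of type $e$ and $u_1,u_2$ of type $f$. Compare the two ways around it from a region $n$ to the region $n+e+f$. We get
$$k_{w_1}-k_{w_2}=\pm(k_{u_1}-k_{u_2})\in K'_e\cap K'_f=0 .$$
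So $k_w$ depends only on $e$. Changing $\ell'_e$, we may assume that all $k_w$ vanish. For $\gamma\in H$, walk through walls from $n$ to $n+\gamma$. We obtain $\phi(L+\wp(\gamma))=\phi(L)+\wp'(\gamma)$, and hence $\alpha\wp=\wp'$. ∎

**Proposition 6.5.** *Suppose that $(\alpha,\rho)$ preserves periods. For every general $q$ there is an $\alpha$-equivariant isomorphism $\phi_q\colon\overline J_X(q)\to\overline J_{X'}(\bar\rho(q))$ taking each $O_F$ to $O'_F$.*

*Proof.* The group of line bundles of total degree zero is generated by $J(X)$ and the $\ell_e$, with relations $\sum_e\gamma_e\ell_e=\wp(\gamma)$ for $\gamma\in H$. So $\alpha$ extends to this group by $\ell_e\mapsto\ell'_e$. Choosing base points in $P_0$ and $P'_0$, we get compatible isomorphisms $P_n\to P'_n$ for all $n$.

We have $\mathbb A_q=\mathbb A_{\bar\rho(q)}$ and $\alpha\kappa_e=\kappa'_e$. So these isomorphisms extend to the toric bundles, giving an isomorphism of the normalizations. By (5), it respects the gluing of the sides at their generic points. Both compactified Jacobians are Cohen–Macaulay and nodal in codimension one. Such a variety is determined by its normalization, the conductor divisor and the gluing involution [Kol, Proposition 5.3]. So the isomorphism descends. ∎

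**Proposition 6.6.** *Every geometric isomorphism is covered by a signed bijection. If $\rho$ covers an isomorphism $\alpha$, the following conditions are equivalent.*

1. *$\alpha$ is geometric.*
2. *$(\alpha,\rho)$ preserves periods, and $\alpha$ induces an isomorphism $A\to A'$ of principally polarized abelian varieties.*

*If they hold, and $q$ is a general polarization such that $q$ and $\bar\rho(q)$ are small, then $\phi_q$ can be chosen to carry $\Theta$ to $\Theta'$.*

*Proof.* Let $\alpha$ be geometric. It induces $\pm\sigma_*$ on each factor of $A$, so it preserves the principal polarization. Extend it to $\operatorname{Pic}(X)$ by $a(y)\mapsto\epsilon(y)a'(\sigma y)$.

Let $x$ be a branch of a node, $z$ a local coordinate on $\widetilde X$ at $x$, and $y(z_0)$ the point with coordinate $z_0$. In the local frame $1/(z-z_0)$, the bundle $\mathcal O_X(y(z_0))$ has gluing constant $-z_0$ at the node. Hence the limit
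$$\hat x=\lim_{z_0\to0}\big(a(y(z_0))-\kappa_x(z_0)\big)$$
exists in $\operatorname{Pic}(X)$, and it lifts the line bundle $\mathcal O(x)$ on the normalization of that node. Do the same on $X'$ at $\sigma x$, with the coordinate $z\circ\sigma^{-1}$. We find that the cocharacter $\alpha\kappa_x-\epsilon(x)\kappa'_{\sigma x}$ has a limit at $0$, so it is trivial. Thus
$$\alpha\kappa_x=\epsilon(x)\,\kappa'_{\sigma x},\qquad\alpha(\hat x)=\epsilon(x)\,\widehat{\sigma x}.\tag{6}$$
The first equality shows that $\alpha$ matches the cocharacters $\pm\kappa_e$ with the $\pm\kappa'_e$, counted with multiplicity. So a covering $\rho$ exists.

Let $\rho$ be any signed bijection covering $\alpha$, let $\gamma\in H$, and put $\gamma'=\rho(\gamma)$. By (6), $\gamma'_{\sigma x}=\epsilon(x)\gamma_x$. Choose $\ell_e=\widehat{e^+}-\widehat{e^-}$, and likewise on $X'$. Then
$$\alpha\wp(\gamma)=\sum_x\gamma_x\,\alpha(\hat x)=\sum_x\gamma'_{\sigma x}\,\widehat{\sigma x}=\wp'(\gamma').$$
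This proves that (1) implies (2).

Now assume (2). Choose a general $q$ so close to zero that $q$ and $\bar\rho(q)$ are both small. We claim that $\mathcal N=\theta\otimes\phi_q^*\theta'^{-1}$ is numerically trivial. It suffices to check this on each $\overline P_n$.

A torus-invariant curve in a fiber of $\overline P_n$ corresponds to a one-dimensional cell, lying in a face $F$. The graph $\Gamma\setminus S(F)$ has exactly one cycle; let $e$ be an edge on it. Up to translation, the curve is the closure of $\{I_t=I\otimes\kappa_e(t)\}$, for a general $I\in O_F$.

The sheaf $I_t$ is the kernel of the functional $s\mapsto s(e^+)-ts(e^-)$ on the pushforward of $I|_{X_e}$. This formula defines a family of sheaves for all $t\in\mathbb P^1$, and the inverse determinant of cohomology has degree one on this family. The sheaves $I_0$ and $I_\infty$ are general in the orbits of the two facets of $F$ on which $x_e$ is constant. By Corollary 3.2, the single zero of the canonical section lies in $\mathbb G_m$ if and only if the closures of both facets meet $H_{\mathbb R}$.

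On the other hand, the two limit points of the curve in $\overline J_X(q)$ are general points of semistable orbits, so they do not lie on $\Theta$. Therefore the degree of $\theta$ on the curve is $1$ if both closed facets meet $H_{\mathbb R}$, and $0$ otherwise. This rule is the same for $X'$.

So $\mathcal N$ has degree zero on all invariant curves in the toric fibers. It is therefore trivial on the fibers, and it is pulled back from the base of $\overline P_n$. A closed orbit is a section over this base. On a closed orbit, $\theta$ differs from the inverse determinant of cohomology on $\widetilde X$ by fibers of Poincaré bundles, so its class is the principal polarization of $A$. By (2), $\mathcal N$ is numerically trivial there. This proves the claim.

By Lemma 5.6, after composing with a translation we have $\phi_q(\Theta)=\Theta'$. Since $\phi_q$ is equivariant and matches the stable multidegrees, $\alpha$ carries $\mathcal T(X)$ onto $\mathcal T(X')$. By Theorem 5.1, $\alpha$ is geometric. The argument applies to every general $q$ with $q$ and $\bar\rho(q)$ small, which gives the last assertion. ∎

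*Proof of Theorem 6.1.* If (1) holds, Proposition 6.4 gives $\alpha$, $\rho$ and $D$, and $\alpha$ is geometric by Proposition 6.6. If (2) holds, then $(\alpha,\rho)$ preserves periods by Proposition 6.6. The isomorphism $\phi_q$ of Proposition 6.5, followed by tensoring with a line bundle of multidegree $D$, is then a polarized isomorphism onto $\overline J_{X'}(q')$. ∎

Corollary 6.2 follows from Theorems 6.1 and 5.1 and Remark 4.5.

## 7. Torelli theorem for the Esteves compactified Jacobian

Fix vertices $v_0$ of $\Gamma$ and $v'_0$ of $\Gamma'$. The *root* of a block is its vertex closest to $v_0$, respectively to $v_0'$.

**Theorem 7.1.** *Let $X$ and $X'$ be stable curves without separating nodes.*

1. *There is a polarized isomorphism $\overline J_X^{\,v_0}\cong\overline J_{X'}^{\,v'_0}$ if and only if some geometric isomorphism $J(X)\to J(X')$ is covered by a signed bijection that restricts to an isomorphism of graphs on every block.*
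2. *There is an isomorphism of pairs $(\overline J_X^{\,v_0},\Theta)\cong(\overline J_{X'}^{\,v'_0},\Theta')$ if and only if, in addition, these isomorphisms of blocks can be chosen to preserve the roots.*

The combinatorial input is the following linear counterpart of the main theorem of [AP]. Let $q$ and $q'$ be polarizations defining the two Esteves compactified Jacobians.

**Lemma 7.2.** *Let $\rho$ be a signed bijection with $\rho(H)=H'$. There is an integral $D$ with $\bar\rho(q)+D$ in the chamber of $q'$ if and only if $\rho$ restricts to an isomorphism of graphs on every block. One can take $D=0$ if and only if these isomorphisms also preserve the roots.*

*Proof.* The map $\rho$ preserves cycles and oriented bonds, and hence blocks. Put $c(\beta_Y)=\lceil q_Y\rceil$. Each bond lies in one block, and $c(\beta_Y)$ is $0$ or $1$ according as $Y$ does or does not contain the root of that block. The existence of $D$ means that $c'\circ\rho-c$ is the restriction of an integral linear function on $\mathbb Z^E$. The case $D=0$ means that $c'\circ\rho=c$. Both conditions can be checked block by block, so we may assume that $\Gamma$ is a block with at least two vertices.

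If $\rho$ is an isomorphism of graphs, then
$$(c'\circ\rho-c)(\beta_Y)=1_Y(v_0)-1_Y(\rho^{-1}v'_0).$$
This is integral and linear in $\beta_Y$. It vanishes identically exactly when $\rho(v_0)=v_0'$.

Conversely, suppose that $c'\circ\rho-c$ is linear. A relation $\beta_Y=\beta_{Y_1}+\beta_{Y_2}$ among oriented bonds means that $Y=Y_1\sqcup Y_2$ or that $Y^c=Y_1^c\sqcup Y_2^c$. The integer $c(\beta_{Y_1})+c(\beta_{Y_2})-c(\beta_Y)$ is $1$ in the first case and $0$ in the second. So $\rho$ preserves relations of the first kind.

The oriented bonds that admit no decomposition of the first kind are exactly the $\beta_{\{v\}}$. To see this, let $|Y|\ge2$. Since $\Gamma$ is biconnected, two distinct vertices of $Y$ are adjacent to $Y^c$. Cutting a spanning tree of $Y$ between them gives the required $Y_1$ and $Y_2$.

Hence $\rho$ induces a bijection on vertices. An oriented edge has head $v$ exactly when its coefficient in $\beta_{\{v\}}$ is $1$. So $\rho$ is an isomorphism of graphs. ∎

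*Proof of Theorem 7.1.* Part (1) follows from Theorem 6.1 and Lemma 7.2.

For (2), let $\phi$ be an isomorphism of pairs. It is polarized, because $\theta$ restricts to the principal polarization on closed orbits. Let $\alpha,\rho,D$ be as in Proposition 6.4; then $\alpha$ is geometric by Proposition 6.6. By Proposition 3.3, $\phi$ matches the stable multidegrees of $X$ and $X'$. So does $n\mapsto\rho(n)$, since the stable cubes are those that meet $H_{\mathbb R}$. The nonempty finite set of stable multidegrees of $X'$ is therefore invariant under translation by $D$. So $D=0$, and Lemma 7.2 applies.

Conversely, suppose that the roots are preserved, and take $q$ very small. By Lemma 7.2, $\bar\rho(q)$ lies in the chamber of $q'$. Proposition 6.6 gives the isomorphism of pairs. ∎

**Corollary 7.3.** *Suppose that $\Gamma$ is biconnected, and that every vertex lies on two nonparallel edges, neither of which belongs to a cut with two edges. If there is a polarized isomorphism $\overline J_X^{\,v_0}\cong\overline J_{X'}^{\,v'_0}$, then $X\cong X'$.*

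*Proof.* By Theorem 7.1 and (6), there are an isomorphism of graphs $\rho$ and data $(\sigma,\epsilon)$ with $\kappa'_{\rho x}=\epsilon(x)\kappa'_{\sigma x}$ for every half-edge $x$. Suppose that the edge containing $x$ is in series with no other edge. Then $\sigma x=\rho x$ if $\epsilon(x)=1$, and $\sigma x$ is the half-edge opposite to $\rho x$ if $\epsilon(x)=-1$.

Apply this to the two given edges at a vertex $v$. If $\epsilon(v)=-1$, their images under $\rho$ both join $\rho v$ to $\sigma v$, so they are parallel. This is excluded. Hence $\epsilon=1$ and $\sigma v=\rho v$ for all $v$.

Now for any half-edge $x$, the half-edges $\sigma x$ and $\rho x$ lie at the same vertex and have the same cocharacter. They must be equal, because a simple cycle through two distinct half-edges at one vertex has opposite coefficients on them. So $\sigma$ respects the gluing of the branches, and it descends to an isomorphism $X\to X'$. ∎

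**Example 7.4.** Take $n\ge2$ copies of the complete graph $K_4$ with one edge removed, and join them in a cycle by $n$ edges attached at their vertices of valence two. Let $X$ have this dual graph, with components that are pairwise nonisomorphic and have no automorphisms. The C1-equivalence class of $X$ has $2^{n-1}(n-1)!$ members. By [CV], they all have the same canonical compactified Jacobian and theta divisor. By Corollary 7.3, there is no polarized isomorphism between the Esteves compactified Jacobians of any two of them.

**Example 7.5.** Let $X$ be a cycle of $n\ge2$ general two-pointed curves of genus two. Its C1-equivalence class again consists of $2^{n-1}(n-1)!$ pairwise nonisomorphic curves. Here $T=\mathbb G_m$. So any geometric isomorphism between their Jacobians is covered by one of the two isomorphisms of cycles that take $v_0$ to $v'_0$. By Theorem 7.1(2), all these curves have isomorphic pairs $(\overline J^{\,v_0}_X,\Theta)$. For $n=2$ we obtain two such curves of genus five.
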